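# A short proof of the He–Yang theorem via a double cover of $(\mathbb P^1)^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Yang constructed a pseudo-automorphism of degree 13 and infinite order on the blow-up of $\mathbb P^3$ along six very general points and nine (or all fifteen) of the lines joining them. They deduced that the effective cone has infinitely many extremal rays. We give a short, self-contained proof of their full theorem. On the birational model $(\mathbb P^1)^3$, their map is the product of a coordinatewise Möbius involution and the covering involution of an explicit map of degree two. The proof works for any six points of which no four are coplanar.

## 1. Introduction

We work over $\mathbb C$. Let $p_0,\dots,p_5\in\mathbb P^3$ be six points, no four coplanar. Let $u\colon Y\to\mathbb P^3$ be the blow-up of these points and then of the proper transforms of the nine lines $\overline{p_ip_j}$ with
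$$ij\in\mathcal I=\{03,04,34,12,15,25,05,13,24\}.$$
Define $X$ in the same way, using all fifteen lines. On either variety, let $H$ be the hyperplane class, let $E_i,E_{ij}$ be the exceptional divisors, and put
$$\begin{aligned}D={}&13H-7(E_1+E_2+E_5)-5(E_0+E_3+E_4)\\&-3(E_{03}+E_{04}+E_{34})-4(E_{05}+E_{13}+E_{24})-(E_{12}+E_{15}+E_{25}).\end{aligned}$$
A *pseudo-automorphism* is a birational self-map that is an isomorphism in codimension one.

**Theorem.** *For any six points of $\mathbb P^3$, no four coplanar, the following hold.*

1. *The linear system $|D|$ has dimension 3, so it defines a map $\phi_D\colon Y\dashrightarrow\mathbb P^3$.*
2. *The target contains six points $q_i=\tau(p_i)$, for some $\tau\in\mathrm{PGL}(4)$, with the following property. After blowing up the $q_i$ and the nine lines $\overline{q_iq_j}$, $ij\in\mathcal I$, the map $\phi_D$ induces a pseudo-automorphism $\phi$ of $Y$. After blowing up the $q_i$ and all fifteen lines, it induces a pseudo-automorphism $\phi_X$ of $X$.*
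3. *Both $\phi$ and $\phi_X$ have infinite order.*
4. *The cones $\overline{\mathrm{Eff}}(Y)$ and $\overline{\mathrm{Eff}}(X)$ have infinitely many extremal rays. Hence they are not rational polyhedral, and neither $Y$ nor $X$ is a Mori dream space.*

### Previous work

For very general points, this is the main theorem of He and Yang [HY, Theorem 1.1]. Theirs is the only earlier proof I know. They show that the anticanonical divisor of $X$ is a Jacobian Kummer surface of Picard number 17, and use one of Keum's automorphisms of that surface to control linear systems on $X$. They build sections of $D$ from nine quartics and six pencils of quintics, and construct an inverse map. Jacobian and local computations then show that no divisor is contracted.

He [He] later used the same strategy to construct 45 involutive pseudo-automorphisms of $X$. Braun [Br] recently proved that $\overline M_{0,7}$ has a non-polyhedral pseudoeffective cone, using the Hilbert square of a K3 surface. This strengthens the application in [HY] to one-point blow-ups of $\overline M_{0,n}$, but it concerns a different variety from those above.

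### What is new

The new ingredient is a factorization $\phi=\kappa\circ\delta$ into two elementary birational involutions. We construct $\phi$ first and compute $\phi^*H=D$ afterwards. Birationality, the dimension of $|D|$, and the projective equivalence of the two sets of points are then automatic. The proof uses no K3 surfaces, no explicit sections of $D$, no computer calculation, and no result of [HY]. It also replaces "very general" by "no four coplanar". The identification with Keum's automorphism is a separate theorem of [HY], which we neither use nor reprove.

Several ideas we use are known.

- The blow-up of $\mathbb P^3$ along three skew lines is the blow-up of $(\mathbb P^1)^3$ along the diagonal; see [BF, Lemma 6.1.1].
- Covering involutions of weak Fano threefolds are used to produce pseudo-automorphisms in [BL, §3.3].
- Exchanging the two fixed points of a composite of Möbius maps, as $\delta$ does, is familiar from cross-ratio dynamics [AFIT].
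- As in [HY], the extremal rays come from iterating exceptional divisors. We use the standard extremality criterion [CC, Lemma 4.1].

Everything we need from this list is proved below.

### Conventions

We identify prime divisors on birational models when they define the same valuation of the function field. Write $\mathcal P(V)$ for the set of prime divisors on a model $V$. For an irreducible curve $\Gamma$ in a smooth threefold, $E(\Gamma)$ is the divisor obtained by blowing up $\Gamma$ at its generic point. Its valuation is the multiplicity along $\Gamma$.

A birational self-map of a smooth projective variety $V$ is a pseudo-automorphism exactly when it permutes $\mathcal P(V)$. It then acts on divisor classes by strict transform, preserving $h^0$ and $\overline{\mathrm{Eff}}(V)$.

From now on $\{i,j,k\}=\{1,2,3\}$.

## 2. From $\mathbb P^3$ to $(\mathbb P^1)^3$

Rename the points
$$(a_1,a_2,a_3)=(p_0,p_3,p_4),\qquad (b_1,b_2,b_3)=(p_5,p_1,p_2).$$
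The nine lines are $L_i=\overline{a_ib_i}$, $\overline{a_ia_j}$ and $\overline{b_ib_j}$. Call their exceptional divisors $V_i$, $A_{ij}$ and $B_{ij}$. Call the exceptional divisors over the points $A_i$ and $B_i$. Then
$$D=13H-\sum_i(5A_i+7B_i+4V_i)-\sum_{i<j}(3A_{ij}+B_{ij}).\tag{1}$$

Any two triples of pairwise skew lines are projectively equivalent. So we may take
$$\mathbb P^3=\mathbb P\{(\ell_1,\ell_2,\ell_3):\ell_1+\ell_2+\ell_3=0\},\qquad L_i=\{\ell_i=0\},$$
where the $\ell_i$ are polynomials of degree at most one in a variable $t$. Let $x_i\in\mathbb P^1$ be the root of $\ell_i$. The fibres of $x_i$ are the planes through $L_i$. Let $Q$ be the smooth quadric on which the $\ell_i$ are all proportional. It contains the three lines $L_i$.

The map
$$x=(x_1,x_2,x_3)\colon\mathbb P^3\dashrightarrow W=(\mathbb P^1)^3$$
is an isomorphism from $\mathbb P^3\setminus Q$ onto the set of triples of distinct points. Its inverse is $\ell_i=(x_j-x_k)(t-x_i)$, with $(i,j,k)$ cyclic.

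A point of $L_i$ is determined by the common root of $\ell_j=-\ell_k$. We use the letters $a_i,b_i$ also for these roots. The six roots are distinct: if marked points on $L_i$ and $L_j$ had the same root, they would lie in one plane through $L_k$, giving four coplanar points. We choose $t$ so that all six roots are finite.

Let $\Delta=\{x_1=x_2=x_3\}\subset W$. For letters $c,d\in\{a,b\}$, define lines in $W$ by
$$[c_i]=\{x_j=x_k=c_i\},\qquad [c_id_j]=\{x_i=d_j,\ x_j=c_i\}.$$

**Lemma 1.** *Under $x$, we have $V_i=\{x_j=x_k\}$ and $Q=E(\Delta)$. The exceptional divisors over the point $c_i$ and the line $\overline{c_id_j}$ are $E([c_i])$ and $E([c_id_j])$. Consequently*
$$\mathcal P(Y)=\mathcal P(W)\cup\{A_i,B_i,A_{ij},B_{ij}\}\cup\{Q\},\qquad \mathcal P(X)=\mathcal P(Y)\cup\{E([a_ib_j]):i\ne j\}.$$

*Proof.* At a general point of $\overline{c_id_j}$, the roots of $\ell_i$ and $\ell_j$ are $d_j$ and $c_i$. These differ, so the point lies off $Q$, and $x$ is an isomorphism there. This proves the claim about lines.

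For the other claims take $i=1$, and write $\ell_1=\varepsilon(t-x_1)$ and $\ell_2=t-x_2$. Then $(\varepsilon,x_1,x_2)$ is a chart of $\mathrm{Bl}_{L_1}\mathbb P^3$, in which $V_1=\{\varepsilon=0\}$ and $Q=\{x_1=x_2\}$. Since
$$\frac{x_3-x_1}{x_2-x_1}=\frac1{1+\varepsilon},$$
the part $\varepsilon\neq-1$ is also a chart of $\mathrm{Bl}_\Delta W$. In it, $\{x_1=x_2\}$ is the exceptional divisor, and $\{\varepsilon=0\}$ is the strict transform of $\{x_2=x_3\}$.

Blowing up the point $c_1\in\mathbb P^3$ gives the chart $(\varepsilon,\ x_1,\ (x_2-c_1)/\varepsilon)$, with exceptional divisor $\varepsilon=0$. So does blowing up the curve $\{\varepsilon=0,\ x_2=c_1\}$, which is the strict transform of $[c_1]$.

All remaining prime divisors of $X$, $Y$ and $W$ meet their common open subset $\mathbb P^3\setminus(Q\cup\text{the fifteen lines})$. ∎

Let $h_i$ be the class of a general fibre of $x_i$, on whichever model we are using, and put $h=h_1+h_2+h_3$. On both $X$ and $Y$,
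$$h_i=H-V_i-A_i-B_i,\qquad Q=2H-\sum_i(V_i+A_i+B_i),\qquad\text{so}\quad H=h-Q.\tag{2}$$
We also put
$$M_i=A_i+B_{jk},\qquad N_i=B_i+A_{jk},\qquad M=\sum_i M_i,\qquad N=\sum_i N_i.$$

## 3. Two involutions

### The involution $\kappa$

Let $\kappa_i$ be the Möbius involution with $a_j\leftrightarrow b_j$ and $a_k\leftrightarrow b_k$. Put
$$\kappa=\kappa_1\times\kappa_2\times\kappa_3\in\mathrm{Aut}(W).$$
It permutes the lines $[c_i]$ and $[c_id_j]$ by exchanging the letters $a$ and $b$.

### The involution $\delta$

For cyclic $(i,j,k)$ put
$$f_i=\frac{x_i-b_k}{x_i-a_j},\qquad g_i=\frac{x_i-b_j}{x_i-a_k},\qquad w_i=\frac{f_j}{g_k}=\frac{(x_j-b_i)(x_k-a_j)}{(x_j-a_k)(x_k-b_i)}.\tag{3}$$
Comparing zeros and poles shows that $w_i\circ\kappa$ is, up to a constant factor, the expression for $w_i$ with $a$ and $b$ exchanged.

The base scheme of the pencil $w_i$ is the reduced union $[b_i]\cup[a_ja_k]$. The six lines so obtained are pairwise disjoint, because any two of them have a coordinate that takes different constant values on them. Let $Z\to W$ be their blow-up. Its exceptional divisor is $N$. We use the same name for any other curve of $W$ and its strict transform on $Z$. We obtain a morphism
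$$\pi=(w_1,w_2,w_3)\colon Z\longrightarrow W'=(\mathbb P^1)^3.$$

On each of $Z$, $Y$ and $X$, a general fibre of $w_i$ has class
$$h_j+h_k-N_i.\tag{4}$$
On $Z$ the $N_i$ are pairwise disjoint and map to curves in $W$. They therefore contribute nothing to the product of the three classes (4), and
$$\deg\pi=(h_2+h_3)(h_3+h_1)(h_1+h_2)=2.$$
Let $\delta$ be the birational covering involution of $\pi$.

Concretely, fixing a general $w$ makes $x_2$ a Möbius function of $x_1$, $x_3$ a Möbius function of $x_2$, and $x_1$ a Möbius function of $x_3$. The map $\delta$ exchanges the two fixed points of the composite.

**Lemma 2.** *Each fibre of $\pi$ contains at most one curve, and only finitely many fibres contain one. The lines $[a_i]$ and $[b_jb_k]$ are contracted.*

*Proof.* Let $\Gamma$ be an irreducible curve contracted by $\pi$. On each nontrivial fibre of $Z\to W$, some $w_i$ is nonconstant. Hence some $x_i$ is nonconstant on $\Gamma$, say $x_1$. Since $w_3=f_1/g_2$ and $w_2=f_3/g_1$ are constant on $\Gamma$, we have two alternatives for each:

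- Either $w_3=0$ or $\infty$, and $x_2$ is the constant $a_1$ or $b_3$ respectively; or $w_3\in\mathbb C^*$, and $x_2$ is a Möbius function of $x_1$ determined by $w_3$.
- Either $w_2=0$ or $\infty$, and $x_3$ is the constant $b_2$ or $a_1$ respectively; or $w_2\in\mathbb C^*$, and $x_3$ is a Möbius function of $x_1$ determined by $w_2$.

The values $f_2(a_1),f_2(b_3),g_3(b_2),g_3(a_1)$ lie in $\mathbb C^*$, and $w_1=f_2/g_3$ is constant. So $x_2$ is constant if and only if $x_3$ is. Up to cyclic symmetry, this leaves two types of contracted curves.

(I) The four lines with $x_2\in\{a_1,b_3\}$ and $x_3\in\{a_1,b_2\}$. They include $[a_1]$ and $[b_2b_3]$. Each is contracted to a point with $w_1\in\mathbb C^*$ and $w_2,w_3\in\{0,\infty\}$.

(II) Curves on which every $x_i$ is nonconstant. Their images lie in $(\mathbb C^*)^3$.

In both cases the point $\pi(\Gamma)$ determines $\Gamma$. So each fibre contains at most one curve.

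The images of the curves of type (II) therefore form the set
$$\bigcap_{i=1}^3\ \bigcap_{s\in\mathbb P^1}\pi\big(x_i^{-1}(s)\big).$$
This set is closed in $W'$ and lies in the affine variety $(\mathbb C^*)^3$. Hence it is finite. ∎

Let $Z^\circ\subset Z$ be the complement of the positive-dimensional fibres. Then $Z^\circ\to\pi(Z^\circ)$ is a finite double cover of smooth varieties. So $\delta$ is an automorphism of $Z^\circ$, and the fibres are its orbits. As $Z\setminus Z^\circ$ has codimension two, **$\delta$ permutes $\mathcal P(Z)$**.

The next two lemmas deal with the divisors of $X$ that do not lie on $Z$.

**Lemma 3.** *Let $\Gamma$ be $[a_i]$ or $[b_jb_k]$, and let $z=\pi(\Gamma)$. Then $\delta$ fixes $E(\Gamma)$. If a surface $R\subset W'$ passes through $z$ and is smooth there, then $\pi^*R$ has multiplicity one along $\Gamma$.*

*Proof.* Take $i=1$. Put $e=-1$ if $\Gamma=[a_1]$, and $e=1$ if $\Gamma=[b_2b_3]$. Then $\Gamma=\{g_2^e=f_3^e=0\}$, and
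$$y_1=w_1-w_1(z),\qquad y_2=w_2^{e},\qquad y_3=w_3^{-e}$$
are local coordinates at $z$. We have $g_2^e=f_1^ey_3$ and $f_3^e=g_1^ey_2$. Thus $(x_1,y_2,y_3)$ are local coordinates at a general point of $\Gamma$.

The function $w_1=f_2/g_3$ depends only on $(x_2,x_3)$, and both its partial derivatives are nonzero along $\Gamma$. Expanding it in the local coordinates $g_2^e,f_3^e$ gives
$$y_1=\lambda f_1(x_1)^e\,y_3+\mu\, g_1(x_1)^e\,y_2+O\big((y_2,y_3)^2\big),\qquad \lambda,\mu\in\mathbb C^*.$$
Hence $E(\Gamma)$ maps to the exceptional plane of $\mathrm{Bl}_zW'$ by
$$(x_1,[y_2:y_3])\longmapsto[\lambda f_1^ey_3+\mu g_1^ey_2:y_2:y_3].$$
The Möbius functions $f_1^e$ and $g_1^e$ have different poles. So for general $[y_2:y_3]$ the first entry has degree two in $x_1$, and this map is dominant of degree two.

It follows that the valuation $\operatorname{mult}_\Gamma$ restricts to $\operatorname{mult}_z$ on $\mathbb C(W')$, which proves the claim about $R$. Moreover, its residue field degree is $2=\deg\pi$. Over all extensions of $\operatorname{mult}_z$, the products of ramification index and residue degree sum to $\deg\pi$. So $\operatorname{mult}_\Gamma$ is the only extension, and $\delta$ fixes it. ∎

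**Lemma 4.** *The curves $[a_ib_j]$ and $\Delta$ meet $Z^\circ$, and*
$$\delta([a_ib_j])=[a_ib_k],\qquad \delta(\Delta)=\kappa(\Delta).$$

*Proof.* If two distinct irreducible curves map onto the same curve under $\pi$, then they meet $Z^\circ$ and $\delta$ exchanges them. By (3), both $[a_1b_2]$ and $[a_1b_3]$ map onto the line $\{w_2=\infty,\ w_3=0\}$. With cyclic symmetry, this gives the first formula.

Again by (3),
$$w_i(t,t,t)=\frac{t-a_j}{t-a_k},\qquad (w_i\circ\kappa)(t,t,t)=\text{const}\cdot\frac{t-b_j}{t-b_k}.$$
The value of the second function at $t=b_i$ equals the value of the first at $t=a_i$, because $\kappa_j(b_i)=\kappa_k(b_i)=a_i$. Let $m$ be the Möbius map sending $(b_1,b_2,b_3)$ to $(a_1,a_2,a_3)$. Comparing zeros, poles and this one value gives
$$(w_i\circ\kappa)(t,t,t)=w_i\big(m(t),m(t),m(t)\big)\qquad(i=1,2,3).$$
So $\Delta$ and $\kappa(\Delta)$ map onto the same curve. This proves the second formula if $\kappa(\Delta)\neq\Delta$, as is the case for general points.

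Suppose finally that $\kappa(\Delta)=\Delta$, that is, $\kappa_1=\kappa_2=\kappa_3$. A change of the coordinate $t$ only rescales the $w_i$. So we may assume that this involution is $t\mapsto-t$, and hence $b_i=-a_i$. The Jacobian determinant of $(\log w_1,\log w_2,\log w_3)$ is $\prod f_i'/f_i-\prod g_i'/g_i$. On $\Delta$ it equals
$$\frac{\prod_{\rm cyc}(b_k-a_j)-\prod_{\rm cyc}(b_j-a_k)}{\prod_i(t-a_i)(t-b_i)}=0.$$
Thus $\pi$ ramifies along $\Delta$, and $\delta(\Delta)=\Delta=\kappa(\Delta)$. ∎

## 4. The pseudo-automorphism

Define the birational map $\phi=\kappa\circ\delta$. We use the same letter for it on $X$ and on $Y$.

**Proposition 5.** *The map $\phi$ is a pseudo-automorphism of both $Y$ and $X$. On each of them,*
$$\phi^*Q=Q,\qquad \phi^*N=M,\qquad \phi^*(2h-M)=2h-N,\qquad \phi^*h=5h-3N-M.\tag{5}$$

*Proof.* Consider the set
$$\mathcal P(W)\cup\{A_i,B_i,A_{ij},B_{ij}\}=\mathcal P(Z)\cup\{A_i,B_{ij}\}.$$
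The left side shows that $\kappa$ permutes it. The right side and Lemma 3 show that $\delta$ permutes it. By Lemma 4, $\phi$ fixes $Q=E(\Delta)$ and permutes the six divisors $E([a_ib_j])$. By Lemma 1, $\phi$ therefore permutes both $\mathcal P(Y)$ and $\mathcal P(X)$. So it is a pseudo-automorphism of both, and $\phi^*Q=Q$.

The components of $M$ are fixed by $\delta$ and are sent to those of $N$ by $\kappa$. Hence $\phi^*N=M$.

By (4) with $a$ and $b$ exchanged, a general fibre of $w_i\circ\kappa$ has class $h_j+h_k-M_i$. Since $(w_i\circ\kappa)\circ\phi=w_i\circ\delta=w_i$, we get
$$\phi^*(h_j+h_k-M_i)=h_j+h_k-N_i.$$
Summing over $i$ gives the third formula.

For the last formula, let $S\subset Z$ be a general fibre of $x_1$. It is the blow-up of $\mathbb P^1\times\mathbb P^1$ at the two base points of $w_1$, which is the graph of the pencil $w_1(x_2,x_3)$ of $(1,1)$-forms. On $S$, the functions $w_3$ and $w_2$ are Möbius functions of $x_2$ and $x_3$ respectively. So $\pi$ embeds $S$ as a smooth surface $R\subset W'$ of tridegree $(1,1,1)$. On $Z^\circ$, and hence on $Z$, we have
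$$\pi^*R=S+\delta(S).$$

Now pull $R$ back to $X$ or $Y$. By (4), the resulting divisor has class $2h-N$. It consists of the strict transforms of $S$ and $\delta(S)$, together with multiples of those divisors $E(\Gamma)$ that do not lie on $Z$. Such an $E(\Gamma)$ occurs only if $\pi(\Gamma)\subset R=\pi(S)$. There are three cases.

- If $\Gamma$ is $\Delta$ or $[a_ib_j]$, then $\pi(\Gamma)$ is a curve. Only $\Gamma$ and $\delta(\Gamma)$ map onto it, and a general $S$ contains neither. The coefficient is $0$.
- If $\Gamma$ is $[a_i]$ or $[b_jb_k]$ with $i\ne1$, then $x_1$ is constant on $\Gamma$. By Lemma 2, $x_1$ takes finitely many values on the fibre of $\pi$ containing $\Gamma$. A general $S$ misses this fibre, so the coefficient is $0$.
- If $\Gamma$ is $[a_1]$ or $[b_2b_3]$, then $S$ meets $\Gamma$. The coefficient is $1$, by Lemma 3.

Thus, on $X$ or $Y$,
$$2h-N=h_1+[\delta(S)]+M_1.$$
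Now $\delta(S)=\phi^{-1}(\kappa(S))$, and $\kappa(S)$ is again a general fibre of $x_1$. Hence
$$\phi^*h_1=2h-h_1-N-M_1.$$
Adding the three cyclic versions of this formula gives $\phi^*h=5h-3N-M$. ∎

## 5. Proof of the Theorem

All computations in this section hold on both $Y$ and $X$.

**Parts (1) and (2).** By (2), (5) and (1),
$$\begin{aligned}\phi^*H&=\phi^*h-Q=H+4h-3N-M\\&=13H-\sum_i(5A_i+7B_i+4V_i)-\sum_{i<j}(3A_{ij}+B_{ij})=D.\end{aligned}$$
Since $\phi$ is a pseudo-automorphism, $H^0(D)=\phi^*H^0(H)$ has dimension four. This proves part (1).

It also shows that $\phi_D=\tau\circ u\circ\phi$, where $\tau\in\mathrm{PGL}(4)$ depends on the chosen basis of $H^0(D)$. Put $q_i=\tau(p_i)$. Then $\tau\circ u\colon Y\to\mathbb P^3$ is the blow-up of the $q_i$ and the nine corresponding lines, and the lift of $\phi_D$ to this blow-up is $\phi$. The same argument with fifteen lines gives $\phi_X$. This proves part (2).

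**Part (3).** Put $F=2h-M-N$. The formulas (5) give
$$\phi^*F=F,\qquad \phi^*N=M,\qquad \phi^*M=2\phi^*h-2h+N=2M-N+4F.$$
By induction on $n\ge0$,
$$(\phi^*)^nN=N+n(M-N)+2n(n-1)F.\tag{6}$$
In the basis formed by $H$ and the exceptional divisors, the coefficient of $H$ in (6) is $12n(n-1)$. This is unbounded, so $\phi$ has infinite order.

**Part (4).** Let $E$ be one of the six components of $N$. A dense subset of $E$ is covered by irreducible curves of a single class $\gamma$ with $E\cdot\gamma=-1$. For $B_i$ take general lines in the exceptional plane, and for $A_{jk}$ take the fibres over the blown-up line. Every other prime divisor has nonnegative degree on $\gamma$. In particular, $E$ is the only prime divisor on its ray.

We check that this ray is extremal. The cone $\overline{\mathrm{Eff}}$ is closed and contains no line. Therefore the sum of closed subcones
$$\mathbb R_{\ge0}E+\{G\in\overline{\mathrm{Eff}}:G\cdot\gamma\ge0\}$$
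is closed. It contains every prime divisor, so it equals $\overline{\mathrm{Eff}}$. Any decomposition of $E$ into two pseudoeffective classes can thus be written
$$E=(r_1E+G_1)+(r_2E+G_2),\qquad r_\nu\ge0,\quad G_\nu\in\overline{\mathrm{Eff}},\quad G_\nu\cdot\gamma\ge0.$$
Intersecting with $\gamma$ gives $r_1+r_2\ge1$. Then $(r_1+r_2-1)E+G_1+G_2=0$ forces $G_1=G_2=0$, as required.

Both properties are preserved by pseudo-automorphisms. So each prime divisor $\phi^{-n}(E)$ spans an extremal ray that contains no other prime divisor. There are infinitely many of these divisors, because by (6) the sum of the six with a given $n$ has degree $12n(n-1)$. Hence $\overline{\mathrm{Eff}}(Y)$ and $\overline{\mathrm{Eff}}(X)$ have infinitely many extremal rays.

The effective cone of a Mori dream space is rational polyhedral [HK, Proposition 1.11]. So neither $Y$ nor $X$ is a Mori dream space. ∎

**Remark.** We have $\phi^{-1}=\kappa\circ(\kappa\delta\kappa)$, and $\kappa\delta\kappa$ is the covering involution of $\pi\circ\kappa$. Thus $\phi^{-1}$ is given by the same construction with $a$ and $b$ exchanged. It is therefore induced by the complete linear system of the class obtained from (1) by exchanging $A$ and $B$. This recovers [HY, Theorem 1.2(3)].

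## References

[AFIT] M. Arnold, D. Fuchs, I. Izmestiev, S. Tabachnikov, *Cross-ratio dynamics on ideal polygons*, Int. Math. Res. Not. (2022), no. 9, 6770–6853.

[BF] J. Blanc, E. Floris, *Connected algebraic groups acting on Fano fibrations over $\mathbb P^1$*, arXiv:2011.04940.

[BL] J. Blanc, S. Lamy, *On birational maps from cubic threefolds*, arXiv:1409.7778.

[Br] L. Braun, *The moduli space of stable rational curves with seven marked points is not a Mori Dream Space*, arXiv:2611.41144.

[CC] D. Chen, I. Coskun, *Extremal effective divisors on $\overline{\mathcal M}_{1,n}$*, Math. Ann. 359 (2014), 891–908.

[He] Z. He, *Pseudo-automorphisms of rational threefolds and Kummer surfaces*, arXiv:2401.07948.

[HK] Y. Hu, S. Keel, *Mori dream spaces and GIT*, Michigan Math. J. 48 (2000), 331–348.

[HY] Z. He, L. Yang, *Birational geometry of blow-ups of projective spaces along points and lines*, Int. Math. Res. Not. (2021); arXiv:1910.11854.
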